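\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\dd{{\rm d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathfrak{U}}

\begin{document}

\title[Supercritical mean-field limit via Harnack's inequality]{Supercritical mean-field limit for magnetized plasmas via Harnack's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben-Porat, Chen and Yuan derived the two-dimensional incompressible Euler equations with Lorentz force from the magnetized Vlasov--Poisson equation and from a system of Coulomb particles. We give one short, self-contained proof of both limits. The particle limit depends on a commutator estimate and a coercivity estimate for the Coulomb energy of point charges. We observe that if all charges are displaced by a complex multiple $zw$ of a Lipschitz vector field, then the energy is a harmonic function of $z$, up to an explicit quadratic term. Since the energy is bounded below, the two estimates follow from Harnack's inequality and the mean value property. The proof uses no smearing of charges, no stress-energy tensor, and no count of close pairs.
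\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the fluid limit of a planar plasma in an external magnetic field that varies in space and time. Our purpose is to give a simpler proof of the two limit theorems of Ben-Porat--Chen--Yuan \cite{BCY}, including the functional inequalities on which the particle limit rests.

\subsection{The kinetic and particle models}
Let $\T^2=\R^2/\mathbb Z^2$ and $\xi^\perp=(-\xi_2,\xi_1)$, and let $B(t,x)$ be a given scalar field. In the quasi-neutral scaling, the \textit{magnetized Vlasov--Poisson equation} for a probability density $f_\eps(t,x,\xi)$ is
\begin{equation}\tag{VPB$\eps$}\label{VP}
\partial_tf_\eps+\xi\cdot\nabla_xf_\eps-(\nabla_x\Phi_\eps+B\xi^\perp)\cdot\nabla_\xi f_\eps=0,
\qquad \eps\Delta\Phi_\eps=1-\rho_\eps .
\end{equation}
Its density and current are $\rho_\eps=\int f_\eps\,\dd\xi$ and $J_\eps=\int\xi f_\eps\,\dd\xi$. Let $V$ be the Green function of the torus, defined by $\Delta V=1-\delta_0$ and $\int V\,\dd x=0$. The corresponding system of $N$ particles is
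\begin{equation}\tag{NB$\eps$}\label{NB}
\dot x_i=\xi_i,\qquad
\dot\xi_i=-B(t,x_i)\xi_i^\perp-\frac1{N\eps}\sum_{j:j\ne i}\nabla V(x_i-x_j),
\end{equation}
with density $\rho_{\eps,N}=\frac1N\sum_i\delta_{x_i}$ and current $J_{\eps,N}=\frac1N\sum_i\xi_i\delta_{x_i}$.

\subsection{The limit equations}
The \textit{quasi-neutral limit} is $\eps\to0$ in \eqref{VP}. The \textit{supercritical mean-field limit} is $\eps\to0$ and $N\to\infty$ in \eqref{NB}. For well-prepared data, both lead to
\begin{equation}\tag{EB}\label{EB}
\partial_tv+v\cdot\nabla v+Bv^\perp+\nabla p=0,\qquad \dv v=0,\qquad \int_{\T^2}p\,\dd x=0 .
\end{equation}
As in \cite{BCY}, we describe $v$ by its vorticity $\omega$ and its mean $\bar v$:
\begin{equation}\label{vort}
\begin{cases}
\partial_t\omega+v\cdot\nabla(\omega+B)=0,\qquad &\omega(0)=\omega^{\rm in},\\[1mm]
v=\bar v-\nabla^\perp V*\omega,\qquad \dot{\bar v}=-\int_{\T^2}Bv^\perp\,\dd x,\qquad &\bar v(0)=0 .
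\end{cases}
\end{equation}
By a solution of \eqref{vort} we mean one with $\omega,v\in W^{1,\infty}([0,T]\times\T^2)$.

\subsection{Previous literature}
For $B=0$, Brenier \cite{Bre} proved the quasi-neutral limit by the modulated energy method. Han-Kwan--Iacobelli \cite{HI} obtained the supercritical limit, using a corrected background density and the inequalities of Serfaty \cite{Ser}. The range of $\eps$ was then enlarged by Rosenzweig \cite{Ros} and Rosenzweig--Serfaty \cite{RSlake}. The paper \cite{BCY} treats variable $B$ and quotes the inequalities of \cite{Ser}.

The main one is the \textit{commutator estimate}, which bounds the variation of the energy along a transport by the energy itself. In two dimensions it is due to Lebl\'e--Serfaty \cite{LS}. The proofs in \cite{LS,Ser,NRS,RS} establish an estimate for regular measures, through a stress-energy tensor or a harmonic-analysis commutator bound. They then smear the point charges and control the resulting errors by the short-range part of the energy. Hess-Childs--Rosenzweig--Serfaty \cite{HRS} avoid smearing by truncating the kernel and using Kato--Ponce estimates. See \cite{Sur} for a survey, and \cite{JQWZ,LR} for recent extensions of the stress-energy method.

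Our argument borrows instead from complex analysis. It is known there that logarithmic energies vary harmonically under holomorphic motions; see Buff--Ch\'eritat \cite{BC}. Ransford--Younsi--Ai \cite{RYA} combine this fact with Harnack's inequality to prove the continuity of capacity, and Harnack's inequality along a holomorphic motion is also central to Astala's work \cite{Ast}. To our knowledge, this mechanism has not been used to prove a commutator estimate.

\subsection{Strategy}
For a signed measure $\nu$ and a Lipschitz field $w:\T^2\to\R^2$, set
\begin{align*}
\V(\nu)&:=\iint_{x\ne y}V(x-y)\,\nu(\dd x)\nu(\dd y),\\
\mathcal C_w(\nu)&:=\iint_{x\ne y}(w(x)-w(y))\cdot\nabla V(x-y)\,\nu(\dd x)\nu(\dd y).
\end{align*}
We also write $1$ for Lebesgue measure on $\T^2$.

\smallskip
\noindent\textbf{Static level.}
Let $\nu=\rho-1$, where $\rho$ is the density. The commutator $\mathcal C_w(\nu)$ is the derivative at $z=0$ of the energy of $\nu$ transported by $x\mapsto x+zw(x)$. We let $z$ be complex. Since $\Delta V=1$ away from the origin, this energy is harmonic in $z$ after adding $\frac12|z|^2|\int w\,\dd\nu|^2$. The usual lower bound for the energy holds at each small $z$. This one harmonic function therefore controls both $\mathcal C_w(\nu)$ and $\int w\,\dd\nu$. The method is specific to dimension two.

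\smallskip
\noindent\textbf{Dynamic level.}
We then carry out Brenier's computation once, for both models, with the cancellation of the Lorentz terms found in \cite{BCY}. The background stays equal to $1$. The corrector of \cite{HI} enters only through the term $\int p\,\dd\nu$.

\subsection{Main results}
We assume throughout that $0<\eps\le1$ and
\begin{equation}\label{hyp}
B\in W^{1,\infty}(\R_+;W^{2,\infty}(\T^2)),\qquad \omega^{\rm in}\in W^{1,\infty}(\T^2),\qquad \int_{\T^2}\omega^{\rm in}\,\dd x=0 .
\end{equation}
Let $(\omega,v)$ be the solution of \eqref{vort} on $[0,T]$, let $p$ be its pressure, and put $\U:=-\Delta p$. The modulated energies of \cite{BCY} are
\begin{align*}
\E_\eps(t)&:=\frac12\iint|\xi-v|^2f_\eps\,\dd x\dd\xi+\frac\eps2\int|\nabla\Phi_\eps|^2\,\dd x,\\
\E_{\eps,N}(t)&:=\frac1{2N}\sum_{i=1}^N|\xi_i-v(t,x_i)|^2+\frac1{2\eps}\V(\rho_{\eps,N}-1-\eps\U)
+\frac{C_*}{2\eps}\big(1+\|1+\eps\U\|_{L^\infty_{t,x}}\big)\frac{1+\log N}N .
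\end{align*}
In \cite{BCY}, the constant $C_*$ is chosen so that $\E_{\eps,N}\ge0$; here any fixed value will do. The letter $C$ denotes constants independent of $\eps$, $N$ and the solutions of \eqref{VP} and \eqref{NB}. The next two statements contain Theorems 1.1 and 1.2 of \cite{BCY}.

\begin{thm}\label{thm1}
Suppose that
\begin{itemize}
\item[{\rm(i)}] \eqref{hyp} holds and $(\omega,v)$ solves \eqref{vort} on $[0,T]${\rm;}
\item[{\rm(ii)}] for each $\eps$, $f_\eps\in W^{1,\infty}([0,T]\times\T^2\times\R^2)$ is a probability density solving \eqref{VP}, whose second velocity moment is bounded on $[0,T]$.
\end{itemize}
Then
\[
\sup_{t\in[0,T]}\E_\eps(t)\le C\big(\E_\eps(0)+\eps\big).
\]
If $\E_\eps(0)\to0$ as $\eps\to0$, then $\sup_{[0,T]}\E_\eps\to0$, and $\rho_\eps\rightharpoonup1$ and $J_\eps\rightharpoonup v$ weakly as measures, uniformly on $[0,T]$.
\end{thm}

\begin{thm}\label{thm2}
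Suppose that
\begin{itemize}
\item[{\rm(i)}] \eqref{hyp} holds and $(\omega,v)$ solves \eqref{vort} on $[0,T]${\rm;}
\item[{\rm(ii)}] $(x_i,\xi_i)_{1\le i\le N}$ solves \eqref{NB}, with pairwise distinct initial positions.
\end{itemize}
Then
\[
\sup_{t\in[0,T]}|\E_{\eps,N}(t)|\le C\Big(|\E_{\eps,N}(0)|+\eps+\frac{1+\log N}{N\eps}\Big).
\]
If $\eps=\eps(N)\to0$, $\frac{\log N}{N\eps}\to0$ and $\E_{\eps,N}(0)\to0$ as $N\to\infty$, then $\sup_{[0,T]}|\E_{\eps,N}|\to0$, and $\rho_{\eps,N}\rightharpoonup1$ and $J_{\eps,N}\rightharpoonup v$ weakly as measures, uniformly on $[0,T]$.
\end{thm}

Section \ref{sec:reg} records the regularity of $v$ and $p$. Section \ref{sec:ineq} contains the new argument. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec:qn} and \ref{sec:mf}. For completeness, Section \ref{sec:wp} shows that the solutions of \eqref{vort} and \eqref{NB} exist and are unique.

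\section{Regularity for \eqref{EB}}\label{sec:reg}

We use the Sobolev embedding $W^{1,4}(\T^2)\subset C^0(\T^2)$ and the Calder\'on--Zygmund theorem, by which $h\mapsto V*h$ is bounded from $W^{k,4}(\T^2)$ to $W^{k+2,4}(\T^2)$. Set
\[
Y_k:=L^\infty(0,T;W^{k+1,4}(\T^2))\cap W^{1,\infty}(0,T;W^{k,4}(\T^2)).
\]
We write $\Lip$ for the Lipschitz constant in $x$ with respect to the distance $d$ of the torus.

\begin{lem}\label{lem:reg}
Let $(\omega,v)$ solve \eqref{vort}. Then \eqref{EB} holds for a unique $p$, and $v\in Y_1$, $p\in Y_2$, $\U\in L^\infty_{t,x}$. The function $q:=\partial_tp+v\cdot\nabla p$ has zero mean, and there is $M<\infty$ such that
\[
\Lip v(t),\ \Lip p(t),\ \Lip q(t)\le M\qquad\text{for a.e. }t\in[0,T].
\]
\end{lem}

\begin{proof}
Since $\omega\in Y_0$, we have $v\in Y_1$. By \eqref{vort}, the field $\partial_tv+v\cdot\nabla v+Bv^\perp$ has zero curl and zero mean, so it equals $-\nabla p$ for a unique $p$ of zero mean. Taking the divergence gives
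\[
\U=\sum_{i,j}\partial_iv_j\,\partial_jv_i+\nabla B\cdot v^\perp-B\omega .
\]
Each factor lies in $Y_0$, which is an algebra of bounded functions. Hence $\U\in Y_0$ and $p=V*\U\in Y_2$. Thus $v$, $p$ and $q$ are bounded in $W^{2,4}\subset C^1$. Finally, $\int q\,\dd x=0$ because $\int p\,\dd x=0$ and $\dv v=0$.
\end{proof}

Being Lipschitz curves in $W^{1,4}$, the maps $t\mapsto v(t)$ and $t\mapsto p(t)$ are differentiable in the uniform norm at almost every $t$. They are also $C^1$ in $x$, and the bound $M$ holds for them at every $t$. So for almost every $t$, \eqref{EB} holds at every $x$, and the chain rule for $v$ and $p$ holds along any $C^1$ path.

\section{The Functional Inequalities}\label{sec:ineq}

Recall that $V$ is even and smooth away from $0$, and that $V+\frac1{2\pi}\log|x|$ is smooth near $0$. In particular,
\begin{equation}\label{DV}
|D^kV(x)|\le C_k\,d(x,0)^{-k}\qquad\text{for }k\ge1 .
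\end{equation}
For $N<\infty$, let $\mathcal P_N$ be the set of empirical measures of $N$ distinct points of $\T^2$. Let $\mathcal P_\infty$ be the set of probability densities in $L^2(\T^2)$.

We begin with a known lower bound. Its heat kernel proof goes back to Elkies \cite[Chapter VI]{Lang}; compare also \cite{HRS}.

\begin{lem}\label{lem:low}
There is an absolute constant $c_0>0$ such that, with
\[
\kappa_N:=\frac{\log N}{4\pi N}+\frac{c_0}N,\qquad \kappa_\infty:=0,
\]
we have $\V(\rho-\mu)\ge-\kappa_N$ for all $1\le N\le\infty$, all $\rho\in\mathcal P_N$, and all probability densities $\mu\le4$.
\end{lem}

\begin{proof}
For $N=\infty$, it suffices to note that the Fourier coefficients of $V$ are non-negative. For $N<\infty$, let $G_s$ be the heat kernel of $\T^2$ and write
\[
V=V_\tau+S_\tau-\tau,\qquad V_\tau:=\int_\tau^\infty(G_s-1)\,\dd s=G_\tau*V,\qquad S_\tau:=\int_0^\tau G_s\,\dd s .
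\]
The measure $(\rho-\mu)^{\otimes2}$ has total mass $0$ and gives mass $1/N$ to the diagonal. We bound the contribution of each term to $\V(\rho-\mu)$.
\begin{itemize}
\item[{\rm(a)}] $V_\tau$ is smooth with non-negative Fourier coefficients, so it contributes at least $-V_\tau(0)/N$.
\item[{\rm(b)}] $S_\tau\ge0$ has integral $\tau$, so it contributes at least $-2\int S_\tau*\mu\,\dd\rho\ge-8\tau$.
\item[{\rm(c)}] The constant $-\tau$ contributes $\tau/N\ge0$.
\end{itemize}
Now $G_s(0)\le\frac1{4\pi s}+C$ for $s\le1$, and $G_s(0)-1$ decays exponentially for $s\ge1$. Taking $\tau=1/N$ gives $V_\tau(0)\le\frac{\log N}{4\pi}+C$, and the claim follows.
\end{proof}

The lower bound alone implies the commutator and coercivity estimates.

\begin{prop}\label{prop:key}
Let $1\le N\le\infty$ and $\rho\in\mathcal P_N$. Set $\nu:=\rho-1$ and $W:=\V(\nu)+\kappa_N\ge0$. Then, for every Lipschitz field $w:\T^2\to\R^2$,
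\begin{equation}\label{key}
|\mathcal C_w(\nu)|\le4\Lip(w)\,W,\qquad\quad \Big|\int_{\T^2}w\,\dd\nu\Big|^2\le8\Lip(w)^2\,W .
\end{equation}
\end{prop}

\begin{proof}
By homogeneity we may assume that $\Lip(w)\le1$. Put $m:=\int w\,\dd\nu$ and identify $\R^2$ with $\mathbb C$. For complex $z$ with $|z|<1$, define $T_z:\T^2\to\T^2$ by $T_zx:=x+zw(x)$. The triangle inequality gives
\begin{equation}\label{bilip}
d(T_zx,T_zy)\ge(1-|z|)\,d(x,y).
\end{equation}
Thus $T_z$ is injective, and the energy of the transported measure is
\[
F(z):=\V\big((T_z)_\#\nu\big)=\iint_{x\ne y}V\big(x-y+z(w(x)-w(y))\big)\,\nu(\dd x)\nu(\dd y).
\]

\textbf{1}. \textit{Lower bound}. Let $|z|\le\frac12$. By \eqref{bilip}, $T_z^{-1}$ is $2$-Lipschitz, so it multiplies areas by at most $4$. Hence $(T_z)_\#1$ is a probability density bounded by $4$, and $(T_z)_\#\rho\in\mathcal P_N$. Lemma \ref{lem:low} yields $F(z)\ge-\kappa_N$.

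\smallskip
\textbf{2}. \textit{Harmonicity}. By \eqref{DV} and \eqref{bilip}, each $z$-derivative of order $k\ge1$ of the integrand is bounded by $C_k(1-|z|)^{-k}$, uniformly in $x\ne y$. We may therefore differentiate under the integral. In particular, $\partial_{\operatorname{Re}z}F(0)=\mathcal C_w(\nu)$. Away from the origin $\Delta V=1$, so $\Delta_z[V(b+za)]=|a|^2$ whenever $b+za\ne0$ in $\T^2$. As $\nu$ has total mass zero,
\[
\Delta_zF=\iint|w(x)-w(y)|^2\,\nu(\dd x)\nu(\dd y)=-2|m|^2 .
\]
Consequently,
\[
u(z):=F(z)+\kappa_N+\tfrac12|m|^2|z|^2
\]
is harmonic in the unit disc.

\smallskip
\textbf{3}. \textit{Conclusion}. By Step 1, $u\ge|m|^2/8\ge0$ on the circle $|z|=\frac12$. The Poisson formula on this circle gives
\begin{align*}
W=u(0)&=\frac1{2\pi}\int_0^{2\pi}u\big(\tfrac12e^{i\theta}\big)\,\dd\theta\ge\frac{|m|^2}8,\\
|\mathcal C_w(\nu)|=|\partial_{\operatorname{Re}z}u(0)|&=\Big|\frac4{2\pi}\int_0^{2\pi}u\big(\tfrac12e^{i\theta}\big)\cos\theta\,\dd\theta\Big|\le4u(0)=4W .
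\end{align*}
The second line is the gradient form of Harnack's inequality.
\end{proof}

\section{The Modulated Energy and the Quasi-Neutral Limit}\label{sec:qn}

We treat the two models together. Let $f(t)$ be either the solution $f_\eps(t)$ of Theorem \ref{thm1}, in which case we set $N=\infty$, or the empirical measure $\frac1N\sum_i\delta_{(x_i(t),\xi_i(t))}$ of Theorem \ref{thm2}. Let $\rho$ and $J$ be its density and current, and put $\nu:=\rho-1$ and $\langle g\rangle:=\int g\,\dd f(t)$. In both cases the electric field and the derivative along trajectories are
\[
E(t,x):=-\frac1\eps\int_{y\ne x}\nabla V(x-y)\,\rho(t,\dd y),\qquad
\mathcal L:=\partial_t+\xi\cdot\nabla_x+(E-B\xi^\perp)\cdot\nabla_\xi .
\]

\begin{lem}\label{lem:bal}
We have $\rho(t)\in\mathcal P_N$ for all $t$. For $g:=\frac12|\xi-v|^2-p$, the functions $\langle g\rangle$ and $\V(\nu)$ are absolutely continuous on $[0,T]$, and
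\begin{equation}\label{bal}
\frac{\dd}{\dd t}\langle g\rangle=\langle\mathcal Lg\rangle,\qquad\quad
\frac{\dd}{\dd t}\frac{\V(\nu)}{2\eps}=-\langle E\cdot\xi\rangle .
\end{equation}
\end{lem}

\begin{proof}
Note that $\V(\nu)=\V(\rho)$, since $V$ has zero mean. The particles do not collide (Proposition \ref{prop:ode}), so for them both identities are the chain rule.

For \eqref{VP}, let $e:=\int|\xi|^2f\,\dd\xi\in L^\infty_tL^1_x$. Since $f$ is bounded, splitting the velocity integrals at $|\xi|=e^{1/4}$ gives
\[
\rho\lesssim e^{1/2}\in L^\infty_tL^2_x,\qquad \int|\xi|f\,\dd\xi\lesssim e^{3/4}\in L^\infty_tL^{4/3}_x .
\]
As $\nabla V\in L^{4/3}$, Young's inequality gives $E\in L^\infty_tL^4_x$. Thus $1+|\xi|^2+|E|(1+|\xi|)$ is $f$-integrable, uniformly in $t$. For the first identity, test \eqref{VP} against $g\,\chi(|\xi|/R)$, where $\chi$ is a smooth cutoff, and let $R\to\infty$ by dominated convergence. For the second, the equation $\partial_t\rho+\dv J=0$ gives
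\[
\frac{\dd}{\dd t}\,\frac12\int\rho\,(V_\tau*\rho)\,\dd x=\int J\cdot(\nabla V_\tau*\rho)\,\dd x .
\]
Integrate in time and let $\tau\to0$, using $\nabla V_\tau\to\nabla V$ in $L^{4/3}$.
\end{proof}

Our modulated energy is the following sum of two non-negative terms:
\[
H(t):=\frac12\big\langle|\xi-v|^2\big\rangle+\frac{W}{2\eps},\qquad W=\V(\nu)+\kappa_N .
\]
Applying the second estimate in \eqref{key} to $w=(\varphi,0)$, we find that every Lipschitz function $\varphi$ satisfies
\begin{equation}\label{coer}
\Big|\int\varphi\,\dd\nu\Big|\le4\Lip(\varphi)\sqrt{\eps H}\le\frac H2+8\eps\Lip(\varphi)^2 .
\end{equation}

\begin{thm}\label{thm:H}
For both models,
\begin{equation}\label{gron}
\sup_{t\in[0,T]}H(t)\le C\big(H(0)+\eps\big),
\end{equation}
where $C$ depends only on $M$ and $T$. If $H(0)+\eps\to0$, then $\rho\rightharpoonup1$ and $J\rightharpoonup v$ weakly as measures, uniformly on $[0,T]$.
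\end{thm}

\begin{proof}
\textbf{1}. \textit{The energy identity}. Put $c:=\xi-v(t,x)$. By \eqref{EB} and the definition of $q$,
\[
\mathcal Lc=E-Bc^\perp-(c\cdot\nabla)v+\nabla p,\qquad \mathcal Lp=q+c\cdot\nabla p .
\]
Since $c\cdot c^\perp=0$, the magnetic field drops out of $\mathcal Lg=c\cdot\mathcal Lc-\mathcal Lp$, leaving
\[
\mathcal Lg=E\cdot\xi-E\cdot v-c\cdot(c\cdot\nabla)v-q .
\]
Since $\nabla V$ is odd, $-\langle E\cdot v\rangle=\frac1{2\eps}\mathcal C_v(\rho)$. The kernel of $\mathcal C_v$ is symmetric, and
\[
\int(v(x)-v(y))\cdot\nabla V(x-y)\,\dd y=-(V*\dv v)(x)=0,
\]
so $\mathcal C_v(\rho)=\mathcal C_v(\nu)$. Adding the two identities \eqref{bal}, and recalling that $p$ and $q$ have zero mean, we obtain
\begin{equation}\label{ident}
\frac{\dd}{\dd t}\Big(H-\int p\,\dd\nu\Big)=-\big\langle c\cdot(c\cdot\nabla)v\big\rangle+\frac{\mathcal C_v(\nu)}{2\eps}-\int q\,\dd\nu .
\end{equation}

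\textbf{2}. \textit{Gr\"onwall's lemma}. Let $\widetilde H:=H-\int p\,\dd\nu+8\eps M^2$. By \eqref{coer},
\[
\tfrac12H\le\widetilde H\le\tfrac32H+16\eps M^2 .
\]
By \eqref{key}, the first two terms on the right of \eqref{ident} add up to at most $M\langle|c|^2\rangle+4M\frac W{2\eps}\le4MH$. By \eqref{coer}, the third is at most $\frac12H+8\eps M^2$. Hence
\[
\frac{\dd}{\dd t}\widetilde H\le(8M+1)\widetilde H+8\eps M^2,
\]
and \eqref{gron} follows.

\smallskip
\textbf{3}. \textit{Weak convergence}. For Lipschitz test functions, $\rho\rightharpoonup1$ follows from \eqref{coer} and \eqref{gron}. For a Lipschitz field $b$,
\[
\Big|\int b\cdot\dd(J-v)\Big|=\Big|\langle b\cdot c\rangle+\int b\cdot v\,\dd\nu\Big|\le\|b\|_\infty\sqrt{2H}+4\Lip(b\cdot v)\sqrt{\eps H}.
\]
The total variation of $J$ is at most $\|v\|_\infty+\sqrt{2H}$, so both limits extend to continuous test functions.
\end{proof}

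\begin{proof}[Proof of Theorem \ref{thm1}]
Here $\kappa_\infty=0$ and $\V(\nu)=\eps^2\|\nabla\Phi_\eps\|_2^2$. Thus $\E_\eps=H$, and Theorem \ref{thm:H} applies.
\end{proof}

\section{The Supercritical Mean-Field Limit}\label{sec:mf}

It remains to compare $\E_{\eps,N}$ with $H$.

\begin{proof}[Proof of Theorem \ref{thm2}]
Since $\U$ is a bounded function and $V*\U=p$,
\[
\frac1{2\eps}\V(\nu-\eps\U)=\frac1{2\eps}\V(\nu)-\int p\,\dd\nu+\frac\eps2\|\nabla p\|_2^2 .
\]
Put $r:=\eps+\frac{1+\log N}{N\eps}$. Both $\kappa_N/\eps$ and the last term of $\E_{\eps,N}$ are $O(r)$. So \eqref{coer} with $\varphi=p$ gives
\[
|\E_{\eps,N}(t)-H(t)|\le\tfrac12H(t)+Cr\qquad\text{for }t\in[0,T].
\]
At $t=0$, this yields $H(0)\le2|\E_{\eps,N}(0)|+Cr$. By \eqref{gron},
\[
|\E_{\eps,N}(t)|\le\tfrac32H(t)+Cr\le C\big(|\E_{\eps,N}(0)|+r\big).
\]
Under the convergence assumptions of the theorem, $r\to0$ and hence $H(0)\to0$. The weak limits then follow from Theorem \ref{thm:H}.
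\end{proof}

\begin{rem}
Theorem \ref{thm:H} imposes no relation between $\eps$ and $N$ beyond $H(0)\to0$. The leading term $\frac{\log N}{4\pi N}$ of $\kappa_N$ is the renormalization used in \cite{RSlake} for $B=0$. The condition $\frac{\log N}{N\eps}\to0$ serves only to pass between $H$ and $\E_{\eps,N}$.
\end{rem}

\section{Well-Posedness of \eqref{vort} and \eqref{NB}}\label{sec:wp}

Both results of this section appear in \cite{BCY}. For the first we follow the classical fixed point scheme for the Euler equations \cite{Kato}, applied to $\omega+B$. Besides Schauder's fixed point theorem, it uses three standard facts (see \cite[Chapters 4 and 8]{MB}):
\begin{itemize}
\item[{\rm(a)}] If $h$ is bounded, then $\nabla V*h$ is bounded and log-Lipschitz, with constants at most $C\|h\|_\infty$.
\item[{\rm(b)}] If $h$ is H\"older continuous, then $\nabla V*h$ is Lipschitz, with constant controlled by the H\"older norm of $h$.
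\item[{\rm(c)}] Continuous divergence-free fields that are uniformly bounded and uniformly log-Lipschitz in $x$ have area-preserving flows. These flows are uniformly H\"older continuous on $[0,T]$ and depend continuously on the field in the uniform norm.
\end{itemize}

\begin{prop}
Under \eqref{hyp}, system \eqref{vort} has a unique solution on $[0,T]$ for every $T>0$.
\end{prop}

\begin{proof}
\textbf{1}. \textit{Existence}. Let $K$ be the closed convex set of $\sigma\in C([0,T]\times\T^2)$ with zero spatial mean and
\[
|\sigma|\le\|\omega^{\rm in}\|_\infty+2\|B\|_\infty+T\|\partial_tB\|_\infty .
\]
Given $\sigma\in K$, define $v$ by the second line of \eqref{vort} with $\sigma$ in place of $\omega$; this is a linear ODE for $\bar v$. Let $X(s;t,x)$ be the position at time $s$ of the trajectory of $v$ that passes through $x$ at time $t$. Set
\[
(\Gamma\sigma)(t,x):=\big(\omega^{\rm in}+B(0,\cdot)\big)(X(0;t,x))+\int_0^t(\partial_tB)(s,X(s;t,x))\,\dd s-B(t,x).
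\]
By (a) and (c), $\Gamma$ maps $K$ continuously into a uniformly H\"older, hence precompact, subset of $K$. It therefore has a fixed point $\omega$, which is H\"older continuous. By (b), $v$ is Lipschitz in $x$, so $X$ is Lipschitz. The formula $\omega=\Gamma\omega$ now shows that $\omega$ is Lipschitz in $(t,x)$ and that $(\partial_t+v\cdot\nabla)(\omega+B)=\partial_tB$. This is the first line of \eqref{vort}, and the second line shows that $v$ is also Lipschitz in $t$.

\smallskip
\textbf{2}. \textit{Uniqueness}. By Lemma \ref{lem:reg}, two solutions $v_1,v_2$ satisfy \eqref{EB}. The term $B(v_1-v_2)^\perp$ is orthogonal to $v_1-v_2$, so
\[
\frac{\dd}{\dd t}\|v_1-v_2\|_2^2\le2\Lip(v_1)\|v_1-v_2\|_2^2 .
\]
Hence $v_1=v_2$.
\end{proof}

\begin{prop}\label{prop:ode}
If the initial positions are pairwise distinct, then \eqref{NB} has a unique global $C^1$ solution, and no collision occurs.
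\end{prop}

\begin{proof}
Away from collisions, the vector field of \eqref{NB} is continuous in $t$ and locally Lipschitz in the other variables, so there is a unique maximal solution. Since $\xi_i\cdot\xi_i^\perp=0$, it conserves
\[
\frac1{2N}\sum_i|\xi_i|^2+\frac1{2\eps N^2}\sum_{i\ne j}V(x_i-x_j).
\]
The kernel $V$ is bounded below and tends to $+\infty$ at $0$. The solution thus stays in a compact set of collision-free states, and so it is global.
\end{proof}

\end{document}
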